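# A short proof of the Rattan–Śniady positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rattan and Śniady conjectured that every normalized character of the symmetric groups is, up to sign, a polynomial in twisted Boolean cumulants with non-negative integer coefficients. Koshida proved this using Khovanov's Heisenberg category. We give an explicit subtraction-free formula for the polynomial and verify it by one residue computation. Koshida's degree and parity statements can be read off from the formula. His converse expansion follows from a short count of words. The proofs use only Young's orthogonal form and the classical dimension formula.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. For a Young diagram $\lambda$ with $n$ boxes, let $V^\lambda$ be the corresponding irreducible representation of $S_n$. Put $f^\lambda=\dim V^\lambda$ and $\chi^\lambda=\operatorname{tr}_{V^\lambda}/f^\lambda$. For a partition $\pi$ of size $k=|\pi|$ with $\ell(\pi)$ parts, the *normalized character* is

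$$
\Sigma_\pi(\lambda)=(n)_k\,\chi^\lambda(\pi\cup 1^{n-k})\quad\text{if } n\ge k,\qquad \Sigma_\pi(\lambda)=0\quad\text{if } n<k .
$$

The *content* of a box is its column number minus its row number. Let $x$ run over the contents of the boxes that can be added to $\lambda$, and $y$ over the contents of those that can be removed. These are the local minima and maxima of the profile of $\lambda$, and they are all distinct. The *Boolean cumulants* $B_m(\lambda)$ are defined by the expansion at infinity

$$
H_\lambda(z)=\frac{\prod_x(z-x)}{\prod_y(z-y)}=z-\sum_{m\ge2}B_m(\lambda)\,z^{1-m}.
$$

The *twisted* Boolean cumulants are $\hat B_m=-B_m$.

We prove the following two theorems. Together they comprise all three main theorems of Koshida [Ko, Theorems 1.1–1.3].

**Theorem A.** *For every partition $\pi$ there is a polynomial $P_\pi\in\mathbb N[X_2,X_3,\dots]$ such that*

$$
(-1)^{\ell(\pi)}\Sigma_\pi=P_\pi(\hat B_2,\hat B_3,\dots).
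$$

*If $\deg X_m=m-2$, then the degree of every monomial of $P_\pi$ is at most $|\pi|-\ell(\pi)$ and is congruent to $|\pi|-\ell(\pi)$ modulo $2$.*

In particular, $P_\pi$ involves only $X_2,\dots,X_{|\pi|-\ell(\pi)+2}$, and the substitution $X_m\mapsto(-1)^mX_m$ multiplies it by $(-1)^{|\pi|-\ell(\pi)}$.

**Theorem B.** *If all parts of $\pi$ are at least $2$, then $\prod_i B_{\pi_i}$ is a linear combination, with coefficients in $\mathbb N$, of the $\Sigma_\rho$ with $|\rho|\le|\pi|-\ell(\pi)$ and $|\rho|-\ell(\rho)\equiv|\pi| \pmod 2$.*

### Previous work

The positivity in Theorem A is Conjecture 8 of Rattan and Śniady [RŚ]. They expressed $\Sigma_\pi$ as an iterated residue with one variable for each *cycle*. Their integrand contains the products $H_\lambda(z)H_\lambda(z-1)\cdots H_\lambda(z-\pi_i+1)$, whose shifts introduce minus signs. They obtained positivity in the coefficients of $H_\lambda(z+\zeta)$ for $\zeta\ge\max_i\pi_i$, and conjectured it for $\zeta=0$.

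The only earlier proof of Theorem A that I know is Koshida's. It uses Khovanov's Heisenberg category, the action of that category on symmetric group modules, and the theorem of Kvinge, Licata and Mitchell [KLM] identifying certain closed diagrams with $\Sigma_\pi$ and $B_m$. It then develops rules for sliding dots and bubbles, and proves a stronger statement about dotted diagrams by an induction with two cases. Theorem B takes two further diagrammatic inductions.

Ben Dali and Dołęga [BD] later proved a Jack generalization of the expansion in Theorem B, using Nazarov–Sklyanin operators. Inverting their expansion gives the integrality in Theorem A, but not the positivity.

### What is new

The theorems are Koshida's. The new contribution is the following formula and its direct proof. Cut $1,\dots,k$ into consecutive blocks of sizes $\pi_1,\pi_2,\dots$. Put $\varepsilon_j=0$ if $j$ is the first element of its block, and $\varepsilon_j=1$ otherwise. Thus $\varepsilon_1=0$ and $\sum_j\varepsilon_j=k-\ell(\pi)$. Factors with exponent $\varepsilon_j=0$ are omitted throughout. With $H(z)=z+\sum_{m\ge2}X_mz^{1-m}$, we show that

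$$
\boxed{\;P_\pi=[z_1^{-1}]\cdots[z_k^{-1}]\ \prod_{j=1}^k\frac{H(z_j)}{(z_j-z_{j-1})^{\varepsilon_j}}\ \prod_{1\le i<j\le k}\frac1{1-(z_j-z_i)^{-2}}\;}\tag{1}
$$

Here $[z^{-1}]$ extracts a coefficient, and for $i<j$ we expand

$$
\frac1{1-(z_j-z_i)^{-2}}=\sum_{d\ge0}\Bigl(\frac1{z_j-z_i}\Bigr)^{2d},\qquad \frac1{z_j-z_i}=\sum_{r\ge0}\frac{z_i^{\,r}}{z_j^{\,r+1}}.\tag{2}
$$

Formula (1) has one variable for each *box* removed from $\lambda$, so $H$ is never shifted. Positivity is then just the positivity of the geometric series (2). The formula also gives a recursion and a combinatorial interpretation for the coefficients, as asked for in [Ko, §6.2].

### The facts we use

We need two classical facts about $S_n$.

**(D) The dimension formula** [FH, §4.1]. If $\lambda$ has at most $N$ rows and $a_i=\lambda_i-i$, then

$$
f^\lambda=n!\,\frac{\prod_{1\le i<j\le N}(a_i-a_j)}{\prod_{i=1}^N(a_i+N)!}.
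$$

**(Y) Young's orthogonal form** (see [OV]). The space $V^\lambda$ has a basis $v_T$ indexed by the standard tableaux of shape $\lambda$. Let $c_T(i)$ be the content of the box containing $i$. Then $s_i=(i\ \ i{+}1)$ acts by

$$
s_iv_T=\frac{v_T}{c_T(i+1)-c_T(i)}+(\text{a multiple of }v_{s_iT}),
$$

where the last term is absent if $s_iT$ is not standard. In this basis the Jucys–Murphy element $J_n=\sum_{b<n}(b\ n)$ acts by $J_nv_T=c_T(n)v_T$.

## 2. Two standard lemmas

Lemma 1 goes back to Kerov [Ke], and the trace computation in Lemma 2 is the one used by Greene [G]. We prove both.

**Lemma 1.** *Let $\lambda$ have $n$ boxes, and let $\mu$ be obtained from it by removing a box of content $y$. Then*

$$
H_\mu(z)=\frac{H_\lambda(z)}{1-(z-y)^{-2}},\qquad \operatorname*{Res}_{z=y}H_\lambda(z)=-\frac{nf^\mu}{f^\lambda}.
$$

*Proof.* In the notation of (D),

$$
H_\lambda(z)=(z+N)\prod_{i=1}^N\frac{z-a_i-1}{z-a_i}.\tag{3}
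$$

Indeed, $z+N=z-a_{N+1}-1$, and the factors $z-a_{i+1}-1$ and $z-a_i$ cancel whenever $\lambda_{i+1}=\lambda_i$. The remaining factors are those of the addable and removable boxes.

Passing to $\mu$ replaces one number $a_r=y$ by $y-1$. This multiplies (3) by $(z-y)^2/((z-y)^2-1)$, which is the first identity. The residue of (3) at $y$ is

$$
-(y+N)\prod_{i\ne r}\frac{y-1-a_i}{y-a_i},
$$

and this equals $-nf^\mu/f^\lambda$ by (D). ∎

A *chain of length $k$* is a sequence of Young diagrams $\lambda=\lambda^0\supset\lambda^1\supset\dots\supset\lambda^k$ in which each step removes one box. We write $c_j$ for the content of the box $\lambda^{j-1}/\lambda^j$.

**Lemma 2.** *Summing over the chains of length $k=|\pi|$, we have*

$$
\Sigma_\pi(\lambda)=\sum\frac{(n)_k\,f^{\lambda^k}}{f^\lambda}\prod_{j=1}^k\frac1{(c_{j-1}-c_j)^{\varepsilon_j}}.
$$

*Proof.* Both sides vanish if $n<k$. Otherwise let $\sigma$ be the product of the $s_{n+1-j}$ with $\varepsilon_j=1$, in increasing order of $j$. It has cycle type $\pi\cup1^{n-k}$.

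Expand $\sigma v_T$ by (Y). Each term is a multiple of $v_{\tau T}$, where $\tau$ is the product of those factors at which the off-diagonal term was chosen. A non-empty product of distinct $s_i$ is never the identity. So only the diagonal terms contribute to the coefficient of $v_T$, which is therefore $\prod_j(c_{j-1}-c_j)^{-\varepsilon_j}$ with $c_j=c_T(n+1-j)$.

Removing the entries $n,n-1,\dots,n-k+1$ from $T$ gives a chain with these contents. Each chain comes from $f^{\lambda^k}$ tableaux. Sum over $T$ and multiply by $(n)_k/f^\lambda$. ∎

## 3. Proof of Theorem A

Define $P_\pi$ by (1). The product in (1) is $W_1\cdots W_k$, where

$$
W_j=\frac{H(z_j)}{(z_j-z_{j-1})^{\varepsilon_j}}\prod_{i<j}\frac1{1-(z_j-z_i)^{-2}}.
$$

The series $W_j$ does not involve $z_{j+1},\dots,z_k$. Hence $P_\pi=Q_0$, where

$$
Q_k=1,\qquad Q_{j-1}=[z_j^{-1}]\,W_jQ_j\quad(j=k,\dots,1).\tag{4}
$$

**Positivity.** By (2), $W_j$ is a formal Laurent series in $z_j^{-1}$ with coefficients in $\mathbb N[X_2,X_3,\dots][z_1,\dots,z_{j-1}]$. So each $Q_j$ is a polynomial in $\mathbb N[X_2,X_3,\dots][z_1,\dots,z_j]$. In particular, $P_\pi\in\mathbb N[X_2,X_3,\dots]$.

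**The identity.** Fix $\lambda$ with $n$ boxes and set $X_m=\hat B_m(\lambda)$, so that $H=H_\lambda$. Take a chain of length $j-1$, and set $z_i=c_i$ for $i<j$ and $z_j=z$. By the first identity of Lemma 1, applied $j-1$ times, $W_j$ becomes the expansion at infinity of

$$
\frac{H_{\lambda^{j-1}}(z)}{(z-c_{j-1})^{\varepsilon_j}}.
$$

The denominator creates no pole: *the box just removed can be added back, so $c_{j-1}$ is a zero of $H_{\lambda^{j-1}}$.* The poles are therefore simple, and lie at the contents $c_j$ of the boxes that can be removed next.

The coefficient of $z^{-1}$ in the expansion of a rational function at infinity is the sum of its residues in $\mathbb C$. Since $Q_j$ is a polynomial, (4) and the second identity of Lemma 1 give

$$
Q_{j-1}(c_1,\dots,c_{j-1})=-\sum_{\lambda^j}\frac{(n-j+1)f^{\lambda^j}}{f^{\lambda^{j-1}}}\cdot\frac{Q_j(c_1,\dots,c_j)}{(c_j-c_{j-1})^{\varepsilon_j}}.
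$$

The sum runs over the one-step extensions of the chain, and is empty if $\lambda^{j-1}=\varnothing$. Apply this for $j=1,\dots,k$. The dimensions telescope, and we obtain

$$
Q_0=(-1)^k\sum_{\text{chains of length }k}\frac{(n)_k\,f^{\lambda^k}}{f^\lambda}\prod_{j=1}^k\frac1{(c_j-c_{j-1})^{\varepsilon_j}}.
$$

Reversing the $k-\ell(\pi)$ differences and using Lemma 2 gives $Q_0=(-1)^{\ell(\pi)}\Sigma_\pi(\lambda)$.

**Degree and parity.** Put $\deg X_m=m-2$ and $\deg z_i=1$. Then $H(z_j)$ is $z_j$ plus monomials of degree $-1$, and $(z_j-z_i)^{-1}$ is homogeneous of degree $-1$. Hence

$$
W_j=\frac{z_j+(\text{monomials of negative odd degree})}{(z_j-z_{j-1})^{\varepsilon_j}}.
$$

If $\varepsilon_j=0$, the term $z_j$ contributes nothing to (4), because $z_jQ_j$ is a polynomial. So for either value of $\varepsilon_j$, each contributing monomial of $W_j$ has degree in $\varepsilon_j-1-2\mathbb N$. Extracting $[z_j^{-1}]$ raises the degree by $1$. Step $j$ of (4) therefore changes the degree by an element of $\varepsilon_j-2\mathbb N$. Summing over $j$, every monomial of $P_\pi$ has degree in $k-\ell(\pi)-2\mathbb N$. ∎

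## 4. Proof of Theorem B

The link between $B_m$ and Jucys–Murphy elements is known (see [KLM]). We rederive it, and then group products of transpositions by their pattern, as Biane [B] did for the moments of the transition measure.

Let $\lambda$ have $n\ge1$ boxes and let $m\ge2$. By Lemma 1 and (Y),

$$
B_m(\lambda)=-[z^{-1}]\,z^{m-2}H_\lambda(z)=\sum_\mu\frac{nf^\mu}{f^\lambda}\,y^{m-2}=n\,\chi^\lambda(J_n^{m-2}).
$$

Here $\mu$ runs over the diagrams obtained by removing one box from $\lambda$, and $y$ is the content of that box. The element

$$
Z_m=\sum_{a=1}^n\Bigl(\sum_{b\ne a}(a\ b)\Bigr)^{m-2}\in\mathbb C[S_n]
$$

is central, and each of its $n$ summands is conjugate to $J_n^{m-2}$. By Schur's lemma it acts on $V^\lambda$ as the scalar $B_m(\lambda)$. This also holds for $n=0$, when both vanish. Therefore

$$
\prod_iB_{\pi_i}(\lambda)=\chi^\lambda\Bigl(\prod_iZ_{\pi_i}\Bigr)=\sum_w\chi^\lambda(\sigma_w).
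$$

The sum is over the *admissible* words $w$ with letters in $\{1,\dots,n\}$. A word is admissible if it consists of consecutive blocks of lengths $\pi_1-1,\pi_2-1,\dots$, and the first letter of each block does not recur in that block. The permutation $\sigma_w$ is obtained by replacing each block $a\,b_1\dots b_t$ by $(a\ b_1)\cdots(a\ b_t)$ and multiplying.

Call an admissible word $u$ in the positive integers *standard* if its distinct letters, in order of first appearance, are $1,2,\dots,r$ for some $r$. Let $\rho(u)$ be the cycle type of $\sigma_u\in S_r$, including fixed points.

Each $w$ arises uniquely by relabelling a standard word $u$ through an injection $\{1,\dots,r\}\to\{1,\dots,n\}$. There are $(n)_r$ such injections, and each gives a permutation of cycle type $\rho(u)\cup1^{n-r}$. Their total contribution is $\Sigma_{\rho(u)}(\lambda)$, also when $r>n$. Hence

$$
\prod_iB_{\pi_i}=\sum_{u\text{ standard}}\Sigma_{\rho(u)},
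$$

a finite sum whose index set does not depend on $n$.

The word $u$ has length $|\pi|-\ell(\pi)$, so $|\rho(u)|=r\le|\pi|-\ell(\pi)$. The permutation $\sigma_u$ is a product of $|\pi|-2\ell(\pi)$ transpositions, so $|\rho(u)|-\ell(\rho(u))\equiv|\pi|\pmod2$. ∎

## 5. Remarks

Nothing in this section is needed for the proofs above.

**An example.** For $\pi=(3,2)$ we have $\varepsilon=(0,1,1,0,1)$, and (4) gives

$$
\begin{aligned}
Q_4&=z_4,\\
Q_3&=2(z_1+z_2+z_3)+X_3,\\
Q_2&=4z_2^2+(2z_1+X_3)z_2+2X_2+4,\\
Q_1&=6z_1^3+X_3z_1^2+(8X_2+18)z_1+X_2X_3+5X_3,\\
Q_0&=6X_5+X_3X_4+X_2^2X_3+13X_2X_3+18X_3.
\end{aligned}
$$

This agrees with the expansion of $\Sigma_{3,2}$ listed in [RŚ].

**What the coefficients count.** For a finite, possibly empty, sequence $s$ of non-negative integers, let $|s|$ be its sum and $\ell(s)$ its length. By (2),

$$
(z_j-z_i)^{-d}=\sum_{\ell(s)=d}z_i^{|s|}z_j^{-|s|-\ell(s)}.
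$$

Consider arrays $(s_{ij})_{1\le i<j\le k}$ of such sequences in which $\ell(s_{ij})$ is odd exactly when $i=j-1$ and $\varepsilon_j=1$. Set $X_0=1$, and set $X_m=0$ for $m=1$ and for $m<0$. Requiring each $z_j$ in (1) to have exponent $-1$ gives

$$
P_\pi=\sum_{(s_{ij})}X_{m_1}\cdots X_{m_k},\qquad m_j=2+\sum_{h>j}|s_{jh}|-\sum_{i<j}\bigl(|s_{ij}|+\ell(s_{ij})\bigr).
$$

Only finitely many arrays contribute, as one sees from the conditions $m_k\ge0,\dots,m_1\ge0$ in turn. So each coefficient of $P_\pi$ counts an explicit finite set of arrays.

**Uniqueness.** On diagrams with at most $N$ rows, (3) shows that $B_{m+1}$ equals $a_1^m+\dots+a_N^m$ plus a polynomial of lower degree in the $a_i$. The first $N$ power sums are algebraically independent, and the points $(a_1,\dots,a_N)$ that occur are Zariski dense in $\mathbb C^N$. Hence the $B_m$ are algebraically independent. The polynomial $P_\pi$ is therefore unique, and (1) is the same polynomial as Koshida's.

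**Related ideas.** Koshida's rule for sliding a bubble past a strand corresponds to the first identity of Lemma 1, taken one coefficient at a time. Removing a box here plays the role of removing a strand there. The shape of the integrand in (1) was suggested by Neguţ's integral formulas for shuffle algebra operators [N]. No result of either paper is used.
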